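# A short proof of existence and uniqueness for the Zakharov–Kuznetsov equation with degenerate damping in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faminskii proved global existence and uniqueness of weak solutions, in weighted spaces, for the Zakharov–Kuznetsov equation in a strip with bounded, possibly degenerate, parabolic damping. We give a short self-contained proof of his main theorem and of its $H^1$ version. Approximate solutions are constructed without weights. One energy inequality then supplies the weighted $L^2$ bounds and all the uniqueness statements. No solvability theory for linear problems is needed.

## 1. Introduction

### The problem

Let $\Sigma=\mathbb R\times(0,L)$ and $T>0$. In $(0,T)\times\Sigma$ consider
$$
u_t+\Delta u_x+Bu+uu_x=f,\qquad u|_{t=0}=u_0,\qquad u|_{y=0}=u|_{y=L}=0, \tag{1}
$$
where
$$
Bu=bu_x-\operatorname{div}(A\nabla u)+a_0u,\qquad A=\operatorname{diag}(a_1,a_2).
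$$
Throughout, $b\in\mathbb R$, $a_0,a_1,a_2\in L^\infty(\Sigma)$ and $a:=\min(a_1,a_2)\ge0$. We say that $(\mathrm D_\pm)$ holds if there are $c,R>0$ such that $a\ge c$ for $\pm x\ge R$.

Put $\Sigma_\pm=\Sigma\cap\{\pm x>0\}$, $\Sigma_r=\Sigma\cap\{|x|<r\}$ and $x_+=\max(x,0)$. Integrals without limits are over $\Sigma$, and $\|\cdot\|$ is the norm of $L^2=L^2(\Sigma)$. The pairing of $H^{-1}$ with $H^1_0$ is $\langle\cdot,\cdot\rangle$. For a positive function $w(x)$, set
$$
\|v\|_w^2=\int |v|^2w,\qquad \|v\|_{1,w}^2=\|v\|_w^2+\|\nabla v\|_w^2 .
$$
The corresponding Lebesgue and Sobolev spaces are $L^2_w=H^0_w$ and $H^k_w$. We write $L^pZ$ for $L^p(0,T;Z)$, and $C_{\rm weak}Z$ for the weakly continuous maps $[0,T]\to Z$.

A *test function* is a $\phi\in C^\infty([0,T]\times\overline\Sigma)$ that vanishes for $t=T$, for $y=0,L$, and for large $|x|$. As in [F1], a *weak solution* is a function $u\in L^\infty L^2$, lying in $L^2H^1(\Sigma_r)$ for every $r$, such that for all test functions
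$$
\int_0^T\!\!\int\Big[u(\phi_t+\Delta\phi_x)+\big(bu+\tfrac12u^2\big)\phi_x-A\nabla u\cdot\nabla\phi+(f-a_0u)\phi\Big]+\int u_0\phi|_{t=0}=0. \tag{2}
$$
Taking $\phi=\zeta(t)\varphi(x,y)$ shows that, after a change on a null set of times, $u\in C_{\rm weak}L^2$ and $u(0)=u_0$. We always use this representative. If also $u\in L^\infty H^k_\psi$ with $\psi\ge1$, then $u\in C_{\rm weak}H^k_\psi$, by weak compactness of balls.

A *weight* is a smooth function $w(x)>0$ such that, for some constant $K$,
$$
0<w'\le Kw,\qquad |w''|+|w'''|\le Kw'. \tag{3}
$$
For a weight $\psi$ and $k=0,1$, let $X^k_\psi$ consist of all $u\in C_{\rm weak}H^k_\psi$ with
$$
\nabla^{k+1}u\in L^2L^2_{\psi'},\qquad \sup_{x_0\in\mathbb R}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^L|\nabla^{k+1}u|^2\,dy\,dx\,dt<\infty .
$$

**Theorem 1.** *Let $\psi\ge1$ be a weight, $u_0\in L^2_\psi$ and $f\in L^1L^2_\psi$. Then (1) has a weak solution $u\in X^0_\psi$ with the following properties.*

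1. *If $(\mathrm D_+)$ and $(\mathrm D_-)$ hold, then $u\in C_{\rm weak}L^2_\psi\cap L^2H^1_\psi$, and $u$ is unique in this class.*
2. *If $(\mathrm D_-)$ holds, then $u\in C_{\rm weak}L^2_\psi\cap L^2H^1_{\psi'}(\Sigma_+)\cap L^2H^1(\Sigma_-)$. It is unique in this class if $\psi'\ge c(1+x)$ for $x\ge0$, with some $c>0$.*
3. *If $(\mathrm D_+)$ holds, then $u\in L^2H^1_\psi(\Sigma_+)$.*

**Theorem 2.** *Suppose in addition that*
$$
a_1,a_2\in W^{2,\infty},\qquad a_0\in W^{1,\infty},\qquad \partial_ya_2(x,0)\le0\le\partial_ya_2(x,L),
$$
*and that $u_0\in H^1_\psi\cap H^1_0$ and $f\in L^1(H^1_\psi\cap H^1_0)$. Then (1) has a weak solution $u\in X^1_\psi$, and the memberships in 1–3 hold with one more spatial derivative. The solution is unique in $X^1_\psi$ if $\psi\ge c(1+x_+)$ for some $c>0$, or if $(\mathrm D_+)$ holds.*

These statements contain Theorems 1.1 and 1.2 of [F1]. The functions $\psi$ allowed there satisfy (3), and the function $\rho_{1/2}$ in the uniqueness hypotheses there is comparable to $1+x_+$. We do not discuss the decay corollaries of [F1].

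### Previous work

Both theorems are due to Faminskii [F1]. The undamped case with power weights was treated earlier by Baykova and Faminskii [BF]. Particular dissipative terms are studied in [F2, La], and the undamped equation in a three-dimensional layer and in a half-strip in [F3, F4]. The only proof I know of that covers the generality above is the one in [F1].

The proofs in [BF, F1, F3] follow a common plan. One first develops a weighted linear theory, using smooth solutions with exponential decay, Holmgren's duality argument and closure. One then solves a regularized nonlinear problem in weighted spaces and passes to the limit. In [F1] the variable damping is treated as a perturbation of a fourth-order regularization.

### What is new

The contribution is the proof, which rests on three observations.

- **The construction needs no weights.** With $A+\varepsilon I$ in place of $A$, problem (1) is solved by the ordinary Galerkin argument. The rough damping has a good sign, and the nonlinearity needs no truncation.
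- **Weights can be inserted afterwards.** Spectral projections commute with $\Delta\partial_x$, and the weighted energy identity contains only first derivatives. So the identity holds, with bounded weights, for every solution in $L^\infty L^2\cap L^2H^1$. Monotone convergence then gives the estimates with unbounded weights.
- **One uniqueness argument suffices.** A weight that decays exponentially at $-\infty$ supplies its own damping there. The resulting Proposition 4 contains all four uniqueness lemmas of [F1]. It uses neither $(\mathrm D_-)$ nor second derivatives of the solutions.

| Step | In [F1] | Here |
|---|---|---|
| Interpolation | Weighted inequalities, used up to order three (Lemma 1.1) | Inequality (4) |
| Linear theory | Nine lemmas (2.1–2.9) | Lemma 3 |
| Approximate solutions | Fourth-order regularization, extra boundary conditions, truncated nonlinearity, weighted contractions (Lemmas 3.1, 3.2) | One unweighted Galerkin scheme |
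| Uniqueness | Four lemmas (4.1–4.4) | Proposition 4 |

The individual tools are classical. The multiplier $uw$ is due to Kato [K] and Kruzhkov–Faminskii [KF], and approximation by bounded weights also appears in [K]. Second-order viscosity is used in [BF]. The Galerkin argument is the familiar one for the Navier–Stokes equations [T]. Lemma 3 is a weighted counterpart of [F1, Lemma 2.6]. The trilinear estimate in Section 4 and the weighted Hamiltonian in Section 5 follow [F1].

No result of these papers is assumed. Besides basic facts about Sobolev spaces and ordinary differential equations, we use only the following case of the Aubin–Lions lemma [S, Corollary 4], combined with a diagonal argument.

> **Compactness.** Suppose that, for every $r$, the sequence $u_n$ is bounded in $L^2H^1(\Sigma_r)$ and $\partial_tu_n$ is bounded in $L^1H^{-3}(\Sigma_r)$. Then a subsequence converges in $L^2L^2(\Sigma_r)$ for every $r$.

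Sections 2–4 prove Theorem 1, and Section 5 completes Theorem 2. Constants $C$ may depend on $T$, $L$, the data and bounds for the coefficients. They depend on a weight $w$ only through $K$, and they do not depend on the parameters $n$ and $\varepsilon$.

## 2. The energy inequality

### Three elementary tools

**Truncation of weights.** For a weight $w$ and $\delta>0$, put $w_\delta=w/(1+\delta w)$ and $m=\delta w'/(1+\delta w)\in(0,K]$. Then
$$
(w_\delta',\,w_\delta'',\,w_\delta''')=\frac{(w',\ w''-2mw',\ w'''-6mw''+6m^2w')}{(1+\delta w)^2}.
$$
Thus $w_\delta$ is a bounded weight whose constant in (3) depends only on $K$. Moreover $w_\delta\uparrow w$ and $w_\delta'\uparrow w'$ as $\delta\downarrow0$. To extend an estimate *by truncation* means to apply it to $w_\delta$ and use monotone convergence.

We shall use the bounded weight
$$
\theta(x)=\frac{e^x}{1+e^x},\qquad \theta'=\theta(1-\theta).
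$$

**Ladyzhenskaya's inequality.** If $p(x),q(x)>0$ satisfy $|p'|\le Kp$ and $|q'|\le Kq$, then
$$
\|v^2\sqrt{pq}\,\|\le C\|v\|_{1,p}\|v\|_q. \tag{4}
$$
Indeed, $G=v^2\sqrt{pq}$ satisfies $|G|+|\nabla G|\le C(|v|+|\nabla v|)\sqrt p\cdot|v|\sqrt q$. Now apply the Sobolev embedding $W^{1,1}(\Sigma)\subset L^2(\Sigma)$ and Cauchy–Schwarz. In particular, $v^2\in L^2L^2$ whenever $v\in L^\infty L^2\cap L^2H^1$.

**Projections.** Expand functions in the modes $e^{i\xi x}\sin(\pi ly/L)$, and let $P_n$ retain those with $|\xi|\le n$ and $l\le n$. By Parseval's identity, the $P_n$ are uniformly bounded and tend strongly to the identity on each of $L^2$, $H^1_0$ and $H^2\cap H^1_0$.

The closed subspace $V_n=P_nL^2$ consists of smooth functions vanishing on $\partial\Sigma$, and all the $H^k$ norms are equivalent on it. It is invariant under $\partial_x$ and $\Delta$, and $\Delta\partial_x$ is skew-symmetric on it. For $F\in H^{-1}$, define $P_nF\in V_n$ by $\int(P_nF)\varphi=\langle F,P_n\varphi\rangle$.

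### The main lemma

**Lemma 3.** *Let $h\in L^1L^2+L^2H^{-1}$. Let $v\in C_{\rm weak}L^2\cap L^2H^1$ solve $v_t+\Delta v_x+Bv=h$, in the sense that*
$$
\int_0^T\Big[\int v(\phi_t+\Delta\phi_x)+\langle h-Bv,\phi\rangle\Big]dt+\int v(0)\phi|_{t=0}=0 \tag{5}
$$
*for all test functions. Then $v\in L^2H^1_0$. For every bounded weight $w$, the function $\|v\|_w^2$ is absolutely continuous on $[0,T]$, and*
$$
\frac d{dt}\|v\|_w^2+\int|\nabla v|^2(w'+aw)\le C\|v\|_w^2+2\langle h,vw\rangle . \tag{6}
$$

*Proof.* Put $F=h-Bv\in L^1L^2+L^2H^{-1}$.

We first recover the boundary condition, which is only implicit in (5). Take $\phi=\zeta(t,x)\,\delta\chi(y/\delta)$, where $\zeta\in C_c^\infty((0,T)\times\mathbb R)$, $\chi\in C_c^\infty(\mathbb R)$, $\chi(0)=0$ and $\chi'(0)=1$. As $\delta\to0$, all terms tend to zero except the one containing $\phi_{xyy}$, which tends to $-\iint v(t,x,0)\zeta_x\,dx\,dt$. So the trace at $y=0$ is independent of $x$. It is square integrable, hence zero. The same argument applies at $y=L$.

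Next, a cutoff in $x$ allows us to take $\phi=\zeta(t)\varphi$ in (5), with $\varphi\in V_n$ and $\zeta(T)=0$. Hence $v_n=P_nv$ is absolutely continuous with values in $V_n$, and
$$
\partial_tv_n+\Delta\partial_xv_n=P_nF. \tag{7}
$$
Multiply by $2v_nw$ and integrate by parts:
$$
\|v_n\|_w^2\Big|_0^t+\int_0^t\!\!\int\Big[\big(3(\partial_xv_n)^2+(\partial_yv_n)^2\big)w'-v_n^2w'''\Big]=2\int_0^t\langle F,P_n(v_nw)\rangle .
$$
For every $t$ we have $v_n\to v$ in $L^2$. For almost every $t$ we have $v_n\to v$ and $P_n(v_nw)\to vw$ in $H^1_0$. Both sequences are bounded by $C\|v\|$ in $L^2$ and by $C\|v\|_{H^1}$ in $H^1$, up to a factor depending on $\sup w$. By dominated convergence the identity passes to the limit. Thus $\|v\|_w^2$ is absolutely continuous and
$$
\frac d{dt}\|v\|_w^2+\int(3v_x^2+v_y^2)w'+2\langle Bv,vw\rangle=\int v^2w'''+2\langle h,vw\rangle .
$$
Finally, by (3) and Young's inequality,
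$$
\begin{aligned}
2\langle Bv,vw\rangle&=2\int wA\nabla v\cdot\nabla v+2\int a_1vv_xw'+\int(2a_0w-bw')v^2\\
&\ge\int aw|\nabla v|^2-2\int v_x^2w'-C\|v\|_w^2 .
\end{aligned}
$$
This gives (6). ∎

## 3. Existence

### Step 1. Viscous solutions, without weights

Fix $\varepsilon\in(0,1]$, and let $B_\varepsilon$ be $B$ with $A$ replaced by $A+\varepsilon I$. In the Hilbert space $V_n$, consider the ordinary differential equation
$$
\partial_tu_n+\Delta\partial_xu_n+P_n(B_\varepsilon u_n+u_n\partial_xu_n)=P_nf,\qquad u_n(0)=P_nu_0 . \tag{8}
$$
Its vector field is a continuous quadratic polynomial, and its forcing is integrable in time. Picard's theorem gives a local solution. Pairing with $2u_n$ yields
$$
\frac d{dt}\|u_n\|^2+2\varepsilon\|\nabla u_n\|^2\le C\|u_n\|^2+2\|f\|\|u_n\| .
$$
So the solution exists on $[0,T]$, and
$$
\sup_t\|u_n\|^2+\varepsilon\int_0^T\|\nabla u_n\|^2\le C. \tag{9}
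$$

For fixed $\varepsilon$, (4) now bounds $u_n^2$ in $L^2L^2$, and (8) bounds $\partial_tu_n$ in $L^1H^{-2}$. By compactness, a subsequence converges to some $u^\varepsilon$, weakly in $L^2H^1_0$ and strongly in every $L^2L^2(\Sigma_r)$. Therefore $u_n^2\rightharpoonup(u^\varepsilon)^2$ in $L^2L^2$, and
$$
B_\varepsilon u_n+u_n\partial_xu_n\rightharpoonup B_\varepsilon u^\varepsilon+u^\varepsilon u^\varepsilon_x\quad\text{in }L^2H^{-1}.
$$
Since $P_n\phi\to\phi$ in $L^2H^1_0$ for each test function, we can pass to the limit in (8). Thus $u^\varepsilon$ is a weak solution of (1) with $B_\varepsilon$ in place of $B$, and it satisfies (9).

### Step 2. Inserting the weights

Write $u=u^\varepsilon$, and let $w\le\psi$ be a bounded weight. Apply Lemma 3 with $B_\varepsilon$ and $h=f-uu_x$. By (9), and by (4) with $p=q=w'$,
$$
-2\langle uu_x,uw\rangle=\frac23\int u^3w'\le\|u\|\,\|u^2w'\|\le C\|u\|_{1,w'}\|u\|_{w'}\le\frac12\|\nabla u\|_{w'}^2+C\|u\|_w^2 .
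$$
Also $\int fuw\le\|f\|_\psi\|u\|_w$. Gronwall's inequality gives
$$
\sup_t\|u\|_w^2+\int_0^T\!\!\int|\nabla u|^2(w'+aw)\le C. \tag{10}
$$
By truncation, (10) holds for every weight $w\le\psi$.

### Step 3. The limit $\varepsilon\to0$

By (10) with $w=\psi$, the family $u^\varepsilon$ is bounded in every $L^2H^1(\Sigma_r)$. Since $(u^\varepsilon)^2$ is bounded in $L^\infty L^1\subset L^\infty H^{-2}$, the equation bounds $u^\varepsilon_t$ in $L^1H^{-3}(\Sigma_r)$. Along a sequence $\varepsilon\to0$, therefore, $u^\varepsilon\to u$ weakly in $L^2H^1(\Sigma_r)$ and strongly in $L^2L^2(\Sigma_r)$ for every $r$.

These convergences suffice to pass to the limit in each term of (2). By lower semicontinuity, $u$ satisfies (10) for every weight $w\le\psi$. In particular $u$ is a weak solution.

Take $w=\psi$ and $w=\theta(x-x_0)$ in (10). The translates of $\theta$ have a common constant $K$, and $\theta'$ has a positive minimum on $[0,1]$. Hence $u\in X^0_\psi$.

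Finally, $\psi'/\psi$ has a positive minimum on $[-R,R]$, so
$$
(\mathrm D_\pm)\quad\Longrightarrow\quad \psi'+a\psi\ge c\psi\ \text{ on }\Sigma_\pm \tag{11}
$$
for some $c>0$. Together with (10), $\psi\ge1$ and $\psi'\le K\psi$, this gives all the memberships in Theorem 1.

## 4. Uniqueness

**Proposition 4.** *Let $\sigma=1+x_+$. If $(\mathrm D_+)$ holds, one may instead take $\sigma=1$. Then (1) has at most one weak solution in $L^\infty L^2_\sigma\cap L^2H^1_\sigma$.*

*Proof.* Let $u$ and $\tilde u$ be two such solutions. Put
$$
v=u-\tilde u,\qquad z=\tfrac12(u+\tilde u),\qquad Z=|z|+|z_x|\in L^2L^2_\sigma .
$$
Lemma 3 applies to $v$, with $v(0)=0$ and $h=-(zv)_x\in L^2H^{-1}$. For a bounded weight $w$,
$$
2\langle h,vw\rangle=2\int zv(vw)_x=\int(zw'-z_xw)v^2 .
$$
Therefore
$$
\|v(t)\|_w^2+\int_0^t\!\!\int|\nabla v|^2(w'+aw)\le C\int_0^t\!\!\int(1+Z)v^2w . \tag{12}
$$
By truncation, this holds for every weight.

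If $\sigma=1+x_+$, choose the weight $w=\log(1+e^x)$, for which $w'=\theta$. If $\sigma=1$, choose $w=\theta$. In the latter case $w'\ge(1-\theta(R))\theta$ for $x\le R$, while $(\mathrm D_+)$ applies for $x\ge R$. So in both cases
$$
\theta\le w\le2\sigma\theta,\qquad w'+aw\ge c\,\theta
$$
for some $c>0$. By Cauchy–Schwarz and (4), for any $\eta>0$,
$$
\begin{aligned}
\int Zv^2w&\le\sqrt2\,\|Z\|_\sigma\|v^2\sqrt{\theta w}\,\|\le C\|Z\|_\sigma\|v\|_{1,\theta}\|v\|_w\\
&\le\eta\|\nabla v\|_\theta^2+C_\eta\big(1+\|Z\|_\sigma^2\big)\|v\|_w^2 .
\end{aligned}
$$
For small $\eta$, the gradient term is absorbed by the left side of (12). This leaves
$$
\|v(t)\|_w^2\le C\int_0^t\big(1+\|Z\|_\sigma^2\big)\|v\|_w^2 .
$$
Here $\|v\|_w$ is bounded and $\|Z\|_\sigma^2$ is integrable. Gronwall's inequality gives $v=0$. ∎

The case $\sigma=1$ covers part 1 of Theorem 1, and Theorem 2 under $(\mathrm D_+)$. The case $\sigma=1+x_+$ covers part 2 of Theorem 1, where $K\psi\ge\psi'\ge c(1+x)$ for $x\ge0$. It also covers Theorem 2 when $\psi\ge c(1+x_+)$.

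**This completes the proof of Theorem 1**, and proves the uniqueness statements in Theorem 2.

## 5. Data in $H^1$

Assume the hypotheses of Theorem 2. We show that the functions $u^\varepsilon$ of Section 3 satisfy (10) with one more derivative. The limit already constructed will then be the required solution.

In this section $A,a_1,a_2$ stand for $A+\varepsilon I,\ a_1+\varepsilon,\ a_2+\varepsilon$. These satisfy the hypotheses uniformly in $\varepsilon$, and $a_i\ge a$.

Let $w$ be a bounded weight or the constant $1$. For $u\in H^2\cap H^1_0$, with $(\partial_1,\partial_2)=(\partial_x,\partial_y)$, put
$$
Y=\|u\|_{1,w},\qquad S^2=\int|\nabla^2u|^2w',\qquad D^2=\sum_{i=1}^2\int a_i|\nabla\partial_iu|^2w,
$$
where $|\nabla^2u|^2=u_{xx}^2+2u_{xy}^2+u_{yy}^2$.

**Lemma 5.** *For such $u$ and $w$,*
$$
\int(\Delta u)^2w'+2\int\Delta u\,(w'u_x)_x\ge S^2-CSY, \tag{13}
$$
$$
\int\operatorname{div}(A\nabla u)\operatorname{div}(w\nabla u)\ge D^2-C(S+Y)Y. \tag{14}
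$$

*Proof.* By density, $\int p_xq_y=\int p_yq_x$ whenever $p\in H^1_0$ and $q\in H^1$. Note that the tangential derivative $u_x$ lies in $H^1_0$.

Taking $p=w'u_x$ and $q=u_y$ gives $\int(w'u_x)_xu_{yy}=\int u_{xy}^2w'$. So the left side of (13) equals
$$
\int(3u_{xx}^2+4u_{xy}^2+u_{yy}^2)w'+2\int(u_{xx}-u_{yy})u_xw'',
$$
and (13) follows from (3).

Taking $(p,q)=(a_1u_x,wu_y)$ and $(p,q)=(wu_x,a_2u_y)$ shows that the left side of (14) equals
$$
\sum_{i,j}\int\partial_j(a_i\partial_iu)\,\partial_i(w\partial_ju)
=D^2+\frac12\sum_i\int w\nabla a_i\cdot\nabla\big((\partial_iu)^2\big)+\int w'\,\nabla(a_1u_x)\cdot\nabla u .
$$
The last term has absolute value at most $C(S+Y)Y$. The middle term equals
$$
-\frac12\sum_i\int\operatorname{div}(w\nabla a_i)(\partial_iu)^2+\frac12\int_{\mathbb R}\Big[w\,(\partial_ya_2)\,u_y^2\Big]_{y=0}^{y=L}dx .
$$
By the sign condition on $\partial_ya_2$, this is at least $-CY^2$. ∎

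### Step 1. Regularity for fixed $\varepsilon$

Pair (8) with $-2\Delta u_n\in V_n$. Dropping the index $n$, we get
$$
\frac d{dt}\|\nabla u\|^2+2\int\operatorname{div}(A\nabla u)\Delta u=2\int\nabla(f-a_0u)\cdot\nabla u-\int u_x|\nabla u|^2 .
$$
By (4), the last integral has absolute value at most $C\|\nabla u\|^2\|u\|_{H^2}$. Use (14) with $w=1$, for which $S=0$ and $D^2\ge\varepsilon\|\nabla^2u\|^2$. With (9) and Young's inequality, this gives
$$
\frac d{dt}\|\nabla u\|^2+\varepsilon\|\nabla^2u\|^2\le C_\varepsilon\big(1+\|f\|_{H^1}+\|\nabla u\|^2\big)\big(1+\|\nabla u\|^2\big).
$$
By (9), the first bracket is bounded in $L^1(0,T)$ uniformly in $n$. Gronwall's inequality and passage to the limit give $u^\varepsilon\in L^\infty H^1_0\cap L^2H^2$.

### Step 2. The weighted Hamiltonian

Now let $u=u^\varepsilon$, and let $w\le\psi$ be a bounded weight. Write the equation as $u_t+\mu_x=d+h$, where
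$$
g=g(u)=bu+\tfrac12u^2,\qquad \mu=\Delta u+g,\qquad d=\operatorname{div}(A\nabla u),\qquad h=f-a_0u .
$$
Set
$$
E=\int\big(|\nabla u|^2-bu^2-\tfrac13u^3\big)w,\qquad M=\operatorname{div}(w\nabla u)+wg=w\mu+w'u_x .
$$
We claim that $E$ is absolutely continuous and
$$
\frac{dE}{dt}+\int\mu^2w'+2\int\mu\,(w'u_x)_x+2\int d\,M=2\int(\nabla h\cdot\nabla u-hg)w . \tag{15}
$$

For an absolutely continuous $V_n$-valued solution of $u_t+\mu_x=d+h$, with any $d\in L^2L^2$ and $h\in L^1H^1_0$, this is a direct computation. Indeed,
$$
\frac{dE}{dt}=-2\int u_tM=2\int(\mu_x-d-h)M,
$$
and integrating by parts in the terms containing $\mu_x$ and $h$ gives (15).

By (7), the function $v_n=P_nu$ is such a solution, with $h$ and $d$ replaced by
$$
h_n=P_nh,\qquad d_n=P_nd+g(v_n)_x-P_n\big(g(u)_x\big).
$$
By Step 1, $v_n\to u$ in $L^2H^2$, and $v_n(t)\to u(t)$ in $H^1$ for every $t$, with a uniform bound. Since $H^1\subset L^4$, it follows that $g(v_n(t))\to g(u(t))$ boundedly in $L^2$, and that $g(v_n)_x\to g(u)_x$ in $L^2L^2$. Hence $d_n\to d$ in $L^2L^2$. Also $h_n\to h$ in $L^1H^1_0$.

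Identity (15) contains at most two spatial derivatives of $u$. Its time-integrated form therefore passes to the limit, which proves the claim.

### Step 3. The uniform estimate

By (9), and by (4) with $p=w$ and $q=1$, we have $\|u^2\|_w\le CY$. Using also $a_i^2\le Ca_i$, we obtain
$$
\|g\|_w\le CY,\qquad \|d\|_w\le C(D+Y),\qquad \|h\|_{1,w}\le\|f\|_{1,\psi}+CY .
$$
Substitute $\mu=\Delta u+g$ and $M=\operatorname{div}(w\nabla u)+wg$ into the three integrals on the left of (15). The terms containing $g$ are
$$
\int(2g\Delta u+g^2)w'+2\int g\,(w'u_x)_x+2\int d\,g\,w .
$$
By Cauchy–Schwarz, their sum has absolute value at most $C(S+D+Y)Y$. The other terms are those of Lemma 5. Thus
$$
\frac{dE}{dt}+S^2+2D^2\le C\big(S+D+Y+\|f\|_{1,\psi}\big)Y,
$$
and hence
$$
\frac{dE}{dt}+\tfrac12(S^2+D^2)\le C\big(1+\|f\|_{1,\psi}\big)(1+Y^2).
$$
By (10),
$$
|E-Y^2|\le C\|u\|_w\big(\|u\|_w+\|u^2\|_w\big)\le CY .
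$$
So $E+C_0$ is comparable to $1+Y^2$ for a sufficiently large constant $C_0$. Gronwall's inequality now gives
$$
\sup_t\|u\|_{1,w}^2+\int_0^T\!\!\int|\nabla^2u|^2(w'+aw)\le C. \tag{16}
$$

By truncation, (16) holds for every weight $w\le\psi$. It is uniform in $\varepsilon$, so it also holds for the limit $u$ constructed in Section 3. Taking $w=\psi$ and $w=\theta(x-x_0)$ gives $u\in X^1_\psi$, and (11) gives the remaining memberships. Uniqueness was proved in Section 4. This completes the proof of Theorem 2. ∎
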